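\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bt}{\mathbf{t}}

\begin{document}

\title[Unstable singularities of the network flow]{Removing Unstable Singularities of the Planar Network Flow by Perturbation of Initial Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the motion by curvature of planar networks with any number of triple junctions. It has been conjectured that the Brakke spoon, the lens, and the three-ray star are the only non-conical singularity models with junctions that survive perturbations of the flow. We prove that no other such model survives. For a $C^\infty$-dense set of initial networks, every interior blow-up limit at the first singular time is either a cone or one of these three shrinkers with multiplicity one. In particular, the fish, the rocket, the four-ray star, and the five-ray star are removed by arbitrarily small changes of the initial data. Nothing is assumed about multiplicity, uniqueness of blow-up limits, the blow-up rate, or the number of singular points. The proof reduces the linearized flow to the heat equation with Kirchhoff conditions and bounds the Morse index of the shrinkers by Sturm comparison.
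\end{abstract}

\maketitle

\section{Introduction}

Grain boundaries in a thin polycrystalline film are classically modeled by a network of planar curves that move by curvature and meet in threes at equal angles \cite{Mullins}. This network flow is locally well posed \cite{BR,GMP,MNT}, but it develops singularities when edges or enclosed regions disappear. By Huisken's monotonicity formula \cite{Huisken}, the singularities are described by self-similarly shrinking networks, called {\em shrinkers}. A detailed account is given in the monograph \cite{MNPS}.

Many shrinkers are known, and few of them are expected to be observable. According to a conjecture recorded in \cite{MNPS}, the only {\em dynamically stable} shrinkers, which remain the blow-up limit when the flow is perturbed, are the line, the standard triod, the standard cross, the circle, the Brakke spoon, the lens, and the three-ray star. The first three are cones, and the circle arises only from closed curves without junctions. The last three describe the vanishing of a region with one, two, or three sides.

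Convergence to the spoon was proved in \cite{Pluda}, and convergence to the lens was proved for symmetric networks in \cite{BN,Lens}. The closest earlier work is due to Chang \cite{Chang}. He observed that regular shrinkers with two or more regions are destroyed by changing the areas. Using numerical values of the parameters, he also showed that the fish, the rocket, the four-ray star, and the five-ray star are $F$-unstable in the sense of Colding and Minicozzi \cite{CM}. This gives a perturbation of the shrinker itself, which has to be inserted into a given flow shortly before the singular time. It does not decide whether an open set of initial networks can flow into one of these four singularities.

For smooth hypersurfaces, the passage from perturbations of the shrinker to perturbations of the initial data was made by Chodosh, Choi, Mantoulidis, and Schulze \cite{CCMS} and by Sun and Xue \cite{SX1,SX2}. Their treatments of noncompact shrinkers rely on one-sided perturbations and positivity. A triple junction cannot be pushed to one side of itself, and two evolving networks satisfy no comparison principle.

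In this paper we exclude every non-conical shrinker outside the conjectured list by a $C^\infty$-small perturbation at time zero. The result holds for networks of arbitrary topology, and it covers degenerate shrinkers and shrinkers with multiplicities. We do not prove that the three remaining shrinkers are stable, and we leave open the multiplicity of conical limits.

Our perturbations preserve all enclosed areas. Their normal velocity is then the derivative of a function which solves the heat equation on the moving network. Related uses of the heat equation on networks appear in \cite{INS}, and the link between Hamiltonian variations and the drift Laplacian is known for Lagrangian shrinkers \cite{LZ}. Invariant cones for the linearized flow, and backward uniqueness as a way of entering them, are used for hypersurfaces in \cite{SX1,SX2}. Here a Baire argument and a lifting of paths replace estimates for the difference of two flows, so that only the linear equation has to be analyzed.

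Section 2 describes the flow, and Section 3 identifies its blow-up limits when at most one region vanishes. The results are stated in Section 4. Section 5 contains the count of the Morse index, Section 6 treats the linearized flow, and Section 7 completes the proof.

\section{The curvature flow of networks}

Let $\Omega\subset\R^2$ be a bounded, smooth, strictly convex domain. Let $\Gamma$ be a finite connected graph with oriented edges, whose vertices have degree three ({\em junctions}) or one ({\em endpoints}). Loops and multiple edges are allowed, and there may be no endpoints. A {\em regular network} is an embedding $\gamma:\Gamma\to\overline\Omega$ which is a smooth immersion on each closed edge, and whose outgoing unit tangents add up to zero at each junction. The endpoints are sent to prescribed points of $\partial\Omega$ and the rest of $\Gamma$ into $\Omega$.

We write $\bt$ for the unit tangent, $J$ for the rotation by $\pi/2$, $\nu=J\bt$ for the normal, and $k$ for the curvature. Primes and integrals over networks refer to arclength. The networks $N_t=\gamma(\Gamma,t)$ move by curvature if they are regular and
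\begin{equation}\label{flow}
\langle\partial_t\gamma,\nu\rangle=k.
\end{equation}
The time derivative along normal trajectories is denoted by $D_t$.

Let $\cN$ be the set of regular networks which satisfy the compatibility conditions of all orders for the parabolic form $\gamma_t=\gamma_{xx}/|\gamma_x|^2$ of (\ref{flow}), with the $C^\infty$ topology. It is a $G_\delta$ subset of a Fr\'echet space, hence a Baire space. The compatibility conditions involve only the jets at the vertices, so $\cN$ is preserved by small deformations supported away from the vertices.

We first recall the local theory. Let $\cK(t)$ be the sum of $\max|k|$ and the reciprocal length of the shortest edge of $N_t$.

\begin{lemma}\label{lem-local}
Every $\gamma\in\cN$ generates a smooth flow of regular networks on a maximal interval $[0,T)$, $T=T(\gamma)$, unique up to parametrization. If $T<\infty$, then $\cK$ is unbounded. If $t_1<T(\gamma)$, then $T>t_1$ near $\gamma$. The flow on $[0,t_1]$ depends continuously on the initial network, and smoothly on the parameters of a smooth family in $\cN$.
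\end{lemma}

\begin{proof}
Existence, uniqueness, embeddedness, and the continuation criterion are proved in \cite{BR,GMP,MNPS,MNT}. The parabolic equation and its vertex conditions are given by a smooth map of parabolic H\"older spaces, or of the Sobolev spaces $W^{1,2}_p$ with $p>3$. Its linearization is invertible, see \cite{GMP} and \cite[Section 3]{MNPS}. The implicit function theorem gives smooth dependence for a short time. The Sobolev theory needs no compatibility beyond the regularity of the network, so we may reparametrize and restart on finitely many overlapping intervals covering $[0,t_1]$. Parabolic regularity gives the dependence in $C^\infty$.
\end{proof}

Let $C$ be a simple cycle of $\Gamma$ and $A_C(t)$ the area it encloses. By the Gauss--Bonnet theorem,
\begin{equation}\label{area}
A_C(t)=A_C(0)-\kappa_Ct,\qquad \kappa_C\in\tfrac{\pi}{3}\mathbb{Z},
\end{equation}
where $\kappa_C$ is locally constant on $\cN$. If $\kappa_C>0$, we set $T_C=A_C(0)/\kappa_C$. Then $T\le T_*:=\min_CT_C$, with $T_*=\infty$ if there is no such cycle.

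Let $\cN_0\subset\cN$ be the set where the numbers $T_C$ are pairwise distinct. It is open. It is also dense, because two distinct cycles differ by an edge, and a deformation of this edge changes only one of the two areas. This is the area argument of \cite{Chang}.

For $T<\infty$ and $x_0\in\Omega$, we introduce the rescaled flow and two functions on it:
$$
M_\tau=e^{\tau/2}(N_t-x_0),\quad \tau=-\log(T-t),\qquad
S=k+\tfrac12\langle x,\nu\rangle,\quad \rho=e^{-|x|^2/4}.
$$
The normal velocity of $M_\tau$ is $S$. If $f$ is continuous at the junctions, then
\begin{equation}\label{transport}
\frac{d}{d\tau}\int_{M_\tau}f\rho=\int_{M_\tau}(D_\tau f-S^2f)\rho
+O\Big(\sum_{\text{endpoints}}|x|\,|f|\,\rho\Big),
\end{equation}
since the junction terms cancel by the angle condition. The endpoints escape to infinity exponentially. Taking $f=1$, we obtain
\begin{equation}\label{dissipation}
\int^\infty\!\!\int_{M_\tau}S^2\rho\,d\tau<\infty.
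\end{equation}
The monotonicity formula also bounds the length of $M_\tau$ in any ball of radius $R$ by a constant times $R$, see \cite{MNPS}.

A {\em blow-up limit} at $x_0$ is a weak limit of the length measures of $M_{\tau_j}$ for some $\tau_j\to\infty$. It is {\em conical} if its support is a union, possibly empty, of half-lines from the origin.

\section{Shrinkers with one loop}

Shrinkers are the solutions of $S=0$. With $w=\langle x,\bt\rangle$, their edges satisfy
\begin{equation}\label{ode}
k'=\tfrac12kw,\qquad w'=1-2k^2,\qquad \rho'=-\tfrac12w\rho,
\end{equation}
so $k\rho$ is constant on each edge. An edge with $k\equiv0$ lies on a line through the origin and will be called {\em radial}. Any other edge lies on an Abresch--Langer curve \cite{AL}, which is bounded.

A {\em one-loop shrinker} is an embedded shrinker which consists of a loop around the origin and $m\ge1$ radial half-lines, attached at $m$ junctions with equal angles. We orient the loop counterclockwise and define $\psi\in(0,\pi)$ by $w=r\cos\psi$ and $2k=r\sin\psi$, where $r=|x|$. Each arc of the loop leaves a junction with $\psi=2\pi/3$ and arrives at the next with $\psi=\pi/3$. Conservation of $k\rho$ reads
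\begin{equation}\label{first-integral}
ye^{1-y}\sin^2\psi=\sin^2\psi_0,\qquad y=r^2/2,
\end{equation}
with one constant $\psi_0\in(0,\pi/3]$ for the whole loop.

Thus the critical values of $r$ on the arcs are two numbers $r_{\min}<\sqrt2<r_{\max}$, and the junctions have at most two radii $r_{\rm in}\le\sqrt2\le r_{\rm out}$. Every arc passes through $r_{\min}$. We denote by $h$ the number of points of the loop where $r=r_{\max}$.

The classification below is due to Chen and Guo \cite{CG}. Pictures and parameters can be found in \cite{Chang,MNPS}.

\begin{theorem}[\cite{CG}]\label{thm-CG}
Up to rotation, there are exactly seven one-loop shrinkers: the Brakke spoon $(m=1)$, the lens and the fish $(m=2)$, the three-ray star and the rocket $(m=3)$, the four-ray star $(m=4)$, and the five-ray star $(m=5)$. The two arcs of the fish are not congruent. The rocket has $h=0$, two junctions at $r_{\rm in}<\sqrt2$, and one junction at $r_{\rm out}>\sqrt2$.
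\end{theorem}

\begin{definition}
Let $\Sigma$ be a one-loop shrinker and $\delta>0$ small. A $\delta$-chart of a network $M$ over $\Sigma$ is an embedding
$$
\iota:\Sigma\cap\{|x|\le\delta^{-1/2}\}\to M,\qquad |\iota-x|+|\iota'-\bt|\le\delta,
$$
which is $C^1$ on each edge and whose image contains $M\cap\{|x|\le\frac12\delta^{-1/2}\}$. If such a chart exists, $M$ is called $\delta$-close to $\Sigma$.
\end{definition}

The next lemma shows that no other non-conical limits arise from $\cN_0$.

\begin{lemma}\label{lem-limit}
Suppose that the flow of $\gamma\in\cN_0$ has a non-conical blow-up limit at $x_0\in\Omega$. Then $T=T_*$, and all blow-up limits at $x_0$ are rotations of a single one-loop shrinker $\Sigma$, with multiplicity one. Moreover, $\int_{M_\tau}\rho\to\int_\Sigma\rho$, and for every $\delta>0$ the network $M_\tau$ is $\delta$-close to a rotation of $\Sigma$ for all large $\tau$.
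\end{lemma}

\begin{proof}
Let $g\in C^1_c(\R^2)$. By (\ref{transport}) and (\ref{dissipation}), the variation of $\int_{M_\tau}g\rho$ over a time interval of fixed length tends to zero as $\tau\to\infty$. Hence each blow-up limit is attained along a sequence on which $\int S^2\rho\to0$.

Along this sequence the length and $\int k^2$ are locally bounded. A subsequence therefore converges in $C^1_{\rm loc}$ to a possibly degenerate shrinker \cite[Section 8]{MNPS}. This is a trivalent graph $\Gamma_\infty$, obtained from $\Gamma$ by discarding the parts which escape to infinity. Its edges solve $S=0$, may overlap, and may have zero or infinite length. Edges of zero length retain a unit tangent, and the angle condition holds at every junction. A cycle of $\Gamma_\infty$ is a cycle $C$ of $\Gamma$ with $A_C(t)\to0$, so that $T=T_C=T_*$. Since $\gamma\in\cN_0$, there is at most one.

Infinite edges are radial, by the local length bound. At a junction, the three values of $\langle x,\nu\rangle$ for the outgoing orientations add up to zero. So if two of the edges are radial, then the third is radial as well, and the junction is at the origin. Working inward from infinity, we find that all edges off the cycle are radial and all junctions off the cycle are at the origin. If there is no cycle, the limit is conical.

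Suppose that there is a cycle $C$, oriented counterclockwise. The third edge at each of its junctions is radial, so $k$ is continuous and $k\rho$ is constant along $C$. By (\ref{area}), the rescaled area equals $\kappa_C$, and in the limit
$$
0<\kappa_C=-\tfrac12\int_C\langle x,\nu\rangle=\int_Ck.
$$
Thus $\langle x,\nu\rangle<0$ on $C$, and the polar angle is strictly increasing. As a limit of simple closed curves, $C$ winds once around the origin, so it is a star-shaped Jordan curve.

No part of $N_t$ lies inside $C$. Otherwise, as there are no endpoints inside, a second cycle would enclose a smaller area, which would also vanish at $T$. Hence $\Gamma_\infty$ avoids the origin. It therefore consists of $C$ and of one outward radial half-line at each junction of $C$. An edge of $C$ cannot have zero length, because its two half-lines would coincide while their directions differ by $\pi/3$. The limit is thus a one-loop shrinker with multiplicity one.

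The set of all blow-up limits at $x_0$ is connected. The conical measures form a closed set, which is disjoint from the seven compact rotation orbits of Theorem \ref{thm-CG}. So all limits lie on one orbit, and the length bound gives the convergence of $\int\rho$.

Finally, for any $\tau_j\to\infty$, a subsequence of the flows $M_{\tau_j+\tau}$ converges as measures, locally uniformly in $\tau$, to one rotation of $\Sigma$. At a small fixed scale, the Gaussian density ratios of the limit flow are less than $1.51$ on any given compact set. By monotonicity, the same holds for the approximating flows at all smaller scales. By the local regularity theorem \cite[Theorem 1.3]{INS}, a bound on these ratios by a constant less than $\sqrt{2\pi/e}\approx1.52$ implies a local curvature bound. Hence $M_{\tau_j}$ converges in $C^1_{\rm loc}$, which proves the last assertion.
\end{proof}

\section{Main results on instability of singularities}

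We call $\gamma\in\cN$ {\em exceptional} if $T(\gamma)<\infty$ and, at some $x_0\in\Omega$, its flow has a blow-up limit which is neither conical nor a rotation of the Brakke spoon, the lens, or the three-ray star with multiplicity one. Let $\cE$ be the set of exceptional networks.

\begin{theorem}\label{thm-main}
For every graph $\Gamma$ and every position of the endpoints, the set $\cN\setminus\cE$ is dense in $\cN$. Moreover, for every continuous $\Lambda:(0,\infty)\to(0,\infty)$, the exceptional networks which satisfy $\cK(t)=O(\Lambda(T-t))$ as $t\to T$ form a meagre subset of $\cN$.
\end{theorem}

Let us say that a shrinker, possibly degenerate or with multiplicities, is {\em dynamically stable} if, up to rotation, it is an interior blow-up limit for every initial network in some nonempty open subset of some space $\cN$. Theorem \ref{thm-main} has the following immediate consequence.

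\begin{corollary}\label{cor-main}
A dynamically stable shrinker is either conical, or the Brakke spoon, or the lens, or the three-ray star.
\end{corollary}

\begin{remark}
Under the multiplicity-one conjecture, a nonempty conical limit is a line, a standard triod, or a standard cross \cite{MNP2}. Corollary \ref{cor-main} then leaves only the shrinkers listed in \cite{MNPS}. That conjecture is known for networks with at most two junctions \cite{MNP1,MNP2}, so for them the whole list is unconditional. In particular, a dense set of lens-shaped networks, with no symmetry imposed, does not develop a fish at the first singular time.
\end{remark}

\begin{remark}
Theorem \ref{thm-main} concerns the first singular time. The perturbed flow may lose an edge before the region in question vanishes, and we make no claim about its continuation. We also do not claim that $\cN\setminus\cE$ is open.
\end{remark}

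The linear mechanism behind Theorem \ref{thm-main} involves the drift Laplacian
$$
\cL f=f''-\tfrac12wf'=\rho^{-1}(\rho f')'
$$
on a one-loop shrinker $\Sigma$. We impose Kirchhoff conditions: $f$ is continuous, and its outgoing derivatives add up to zero at each junction. The operator $-\cL$ is self-adjoint in the weighted space $L^2_\rho(\Sigma)$. Its spectrum is discrete, as it is the Hermite operator on each half-line. By (\ref{ode}) and the angle condition,
\begin{equation}\label{modes}
\cL1=0,\qquad \cL x_i=-\tfrac12x_i,\qquad \cL q=-q,\quad\text{where } q=|x|^2-2.
\end{equation}
We define the {\em Morse index} $n(\Sigma)$ as the number of negative eigenvalues of $-\cL-1$, counted with multiplicity. The constant and the two coordinates give $n(\Sigma)\ge3$.

\begin{theorem}\label{thm-index}
If $\Sigma$ is the fish, the rocket, the four-ray star, or the five-ray star, then $n(\Sigma)\ge4$.
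\end{theorem}

\begin{remark}
Theorem \ref{thm-index} is the counterpart for $\cL$ of the $F$-instability found in \cite{Chang}. We prove it directly, without numerical input.
\end{remark}

\section{Lower bounds on the Morse index}

Let $Q(f)=\int_\Sigma(f'^2-f^2)\rho$ for continuous $f$ in the weighted space $H^1_\rho(\Sigma)$. We call an open set $D\subset\Sigma$ {\em negative} if $Q(f)<0$ for some $f$ with compact support in $D$. By approximation, it is enough that $f$ vanishes outside $D$. The index $n(\Sigma)$ is at least the number of disjoint negative sets.

We use Sturm comparison in the following form. Let $f\in H^1_\rho(\Sigma)$ solve $\cL f=-f$ in $D$ and vanish outside $D$. Suppose that its outgoing derivatives have a nonzero sum at a point $z\in\partial D$. Then {\em every open set containing $D\cup\{z\}$ is negative}. Indeed, integration by parts gives $Q(f)=0$ and $Q(f,\zeta)\neq0$ for a narrow bump $\zeta$ at $z$. So $Q(f+\varepsilon\zeta)<0$ for a small $\varepsilon$ of the appropriate sign.

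\begin{lemma}\label{lem-count}
Every one-loop shrinker satisfies $n(\Sigma)\ge m+2h$.
\end{lemma}

\begin{proof}
Remove the points of the loop where $r=r_{\min}$ or $r=r_{\max}$. What remains consists of $m$ triods, each containing a half-line, and $2h$ arcs running from $r_{\min}$ to $r_{\max}$. Each triod is negative by Sturm comparison with $\max(q,0)$, because $q<0$ at its two finite ends. On each of the arcs, $w$ vanishes at both ends, and (\ref{ode}) gives $\cL w+w=\frac12ww'$. Hence
$$
Q(w)=-\frac12\int w^2w'\rho=-\frac1{12}\int w^4\rho<0,
$$
and the arcs are negative as well.
\end{proof}

For the rocket, Lemma \ref{lem-count} gives only $n(\Sigma)\ge3$. We find a fourth direction by locating a zero of a second solution of $\cL f=-f$.

\begin{lemma}\label{lem-rocket}
The rocket satisfies $n(\Sigma)\ge4$.
\end{lemma}

\begin{proof}
The rocket is symmetric about the line through the origin and its outer junction $z_{\rm out}$. One half of the loop starts on this line at a point $z_0$ with $r=r_{\min}$. It reaches an inner junction $z_{\rm in}$, returns to $r_{\min}$, and then rises to $z_{\rm out}$.

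Since $k\rho$ is constant, the function $f=qZ$ solves $\cL f=-f$ along the arcs if $Z'=k/q^2$. To continue it through the zero of $q$, we set
$$
F=-\frac{\tan^2\psi_0\,\cot\psi}{4q},\qquad
B(y)=1-\tfrac12(1+y^2)e^{1-y}=\tfrac12(y-1)^3\int_0^1e^{(1-y)\sigma}\sigma^2d\sigma.
$$
From (\ref{ode}) we have $(\cot\psi)'=-q/(4k)$ and $q'=4k\cot\psi$. Using (\ref{first-integral}) and $q=2(y-1)$, we obtain
\begin{equation}\label{primitive}
\cos^2\psi_0\Big(\frac{k}{q^2}-F'\Big)
=k\Big(\frac{1-ye^{1-y}}{q^2}-\frac{e^{1-y}}8\Big)=\frac{kB(y)}{q^2}.
\end{equation}
The right-hand side is smooth at $q=0$. We define $Z$ on the half loop by requiring that $Z'=k/q^2$, that $Z(z_0)=0$, that $Z$ is continuous at $z_{\rm in}$, and that $Z-F$ is smooth across $q=0$. Then $qZ$ is smooth along each arc.

We claim that $Z(z_{\rm out})>0$. For $\psi\in(\psi_0,\pi/2]$, let $a<1<b$ be the two roots $y$ of $ye^{1-y}=\varepsilon$, where $\varepsilon=\sin^2\psi_0/\sin^2\psi$. Put $g(y)=y/|y-1|^3$. Since $\psi'=kq/r^2$, we have $k/q^2=\frac14g(y)|\psi'|$.

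Let $I$ be the increment of $Z$ along the Abresch--Langer curve from $r_{\min}$ to $r_{\max}$, with the last arc continued beyond $z_{\rm out}$. The function $F$ vanishes at both ends, so (\ref{primitive}) yields
$$
4I\cos^2\psi_0=\int_{\psi_0}^{\pi/2}\Psi\,d\psi,
$$
where
$$
\Psi=g(a)B(a)+g(b)B(b)=\frac\varepsilon2\int_0^1\big(e^{(b-1)(1-\sigma)}-e^{(a-1)(1-\sigma)}\big)\sigma^2d\sigma>0.
$$
The half loop runs twice between $r_{\min}$ and $r_{\rm in}$ before its final rise, and it omits the part between $r_{\rm out}$ and $r_{\max}$. Therefore
\begin{equation}\label{apex}
4Z(z_{\rm out})=4I+\int_{\pi/3}^{\pi/2}\big(2g(a)-g(b)\big)d\psi
\ge\int_{\pi/3}^{\pi/2}\big(\Psi+2g(a)-g(b)\big)d\psi.
\end{equation}
With $u=1-a\in(0,1)$, $v=b-1$, and $\lambda=u/v$, the last integrand equals
\begin{equation}\label{bracket}
\frac{\varepsilon}{2u^3}\Big[6e^{-u}-(2-2u+u^2)-\lambda(2\lambda^2+2u\lambda+u^2)\Big].
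\end{equation}

The function $\chi(y)=y-\log(1+y)$ satisfies $\chi(v)=\chi(-u)$, and
$$
\frac{d}{du}\chi\Big(\frac{3u}{3-2u}\Big)=\frac{27u}{27(1-u)+4u^3}\le\frac u{1-u}=\frac d{du}\chi(-u).
$$
Hence $v\ge3u/(3-2u)$, that is, $\lambda\le1-\frac23u$. It follows that $2\lambda^2+2u\lambda+u^2\le2-\frac23u+\frac59u^2\le2$. Since $6e^{-u}\ge6-6u+3u^2-u^3$, the bracket in (\ref{bracket}) is at least
$$
2-\tfrac83u+2u^2-u^3\ge2-\tfrac83u+u^2\ge\tfrac13.
$$
By (\ref{apex}), the claim is proved.

Just after the zero of $q$ on the last arc, $Z$ increases from $-\infty$. So it vanishes at a point $z_1$ before $z_{\rm out}$. We extend $f=qZ$ to the half-line at $z_{\rm in}$ by $f=Z(z_{\rm in})q$. The Kirchhoff conditions hold at $z_{\rm in}$, because they hold for $q$ and because $k$ is continuous along the loop.

Thus $\cL f=-f$ on the triod bounded by $z_0$, $z_1$, and the zero of $q$ on the half-line. The function $f$ vanishes at these three points, and $f'(z_1)\ne0$. The triod becomes negative when it is prolonged slightly beyond $z_1$. Take a test function with compact support in the prolonged triod. The part of the half-line beyond this support is a neighborhood of the set where $q\ge0$, so it is negative too. Reflection gives two more negative sets, and all four can be taken disjoint.
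\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-index}]
If $m=2$ and $h=0$, the two arcs join the same radii through a single minimum of $r$, so they are congruent. The fish therefore has $h\ge1$. Lemma \ref{lem-count} now applies to the fish and to both stars, and Lemma \ref{lem-rocket} to the rocket.
\end{proof}

\section{Reduction of the linearized flow to the heat equation}

Fix $\gamma\in\cN$. We call $H\in C_c^\infty(\R^2)$ {\em admissible} if it is constant near each vertex of $N_0$. Given admissible $H_1,\dots,H_d$ and a small $s\in\R^d$, let $\gamma^s$ be obtained by applying to $\gamma$, in succession, the flows of $J\nabla H_i$ for the times $s_i$. Then $\gamma^s\in\cN$. These flows preserve area, so by (\ref{area}) every $A_C(t)$ is independent of $s$.

\begin{lemma}\label{lem-potential}
For each small $s$ and each $c\in\R^d$, there is a continuous function $\Phi=\Phi^s_c$ on the flow $N^s_t$ of $\gamma^s$ such that $\Phi'=\langle c\cdot\partial_s\gamma^s,\nu\rangle$ and
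\begin{equation}\label{heat}
D_t\Phi=\Phi''\ \text{ on the edges},\qquad\sum_{\rm outgoing}\Phi'=0\ \text{ at every vertex}.
\end{equation}
It is linear in $c$, smooth in $s$, and $\Phi^0_c=\sum c_iH_i$ at $t=0$.
\end{lemma}

\begin{proof}
Let a dot denote $c\cdot\partial_s$. Write $\dot\gamma=\sigma\bt+f\nu$ and $\gamma_t=\lambda\bt+k\nu$, and let $\theta$ be the angle of $\bt$. Then $\dot\theta=f'+k\sigma$. With $x$ the parameter on an edge and $\omega(X,Y)=\langle JX,Y\rangle$, consider on $\Gamma\times[0,T)$ the form
$$
\alpha=\omega(\gamma_x,\dot\gamma)\,dx+\big(\omega(\gamma_t,\dot\gamma)+\dot\theta\big)dt
=f|\gamma_x|\,dx+(f'+\lambda f)\,dt.
$$
Equation (\ref{flow}) can be written as $\omega(\gamma_x,\gamma_t)=\theta_x$, and its derivative in $s$ says that $d\alpha=0$. At a junction, the quantities $\gamma_t$, $\dot\gamma$, and $\dot\theta$ are common to the three edges, so the $dt$ components of $\alpha$ agree. The period of $\alpha$ along a cycle is $\pm\dot A_C=0$. Hence $\alpha=d\Phi$ with $\Phi$ continuous.

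We have $\Phi'=f$ and $D_t\Phi=\Phi_t-\lambda\Phi'=\Phi''$. The vertex conditions follow from the angle condition, and from $\dot\gamma=0$ at the endpoints. At $s=0$ and $t=0$ we have $f=\sum c_iH_i'$. We fix the additive constant by requiring $\Phi=\sum c_iH_i$ at one chosen vertex at $t=0$.
\end{proof}

Solutions of (\ref{heat}) satisfy
\begin{equation}\label{energy}
\frac d{dt}\int_{N_t}\Phi^2=-\int_{N_t}(2\Phi'^2+k^2\Phi^2),
\end{equation}
so they are determined by their initial values. Any later profile can be approximated by a choice of $H$.

\begin{lemma}\label{lem-dense}
Let $0<t_1<T$. The values at time $t_1$ of the solutions of (\ref{heat}) with admissible initial data are dense in $L^2(N_{t_1})$.
\end{lemma}

\begin{proof}
Let $\xi_1$ be orthogonal to all these values. Solve $-D_t\xi=\xi''-k^2\xi$ backward from $\xi(t_1)=\xi_1$, with the same vertex conditions. Then $\int_{N_t}\Phi\xi$ is constant. Every smooth function supported in the open edges extends to an admissible one, so $\xi(0)=0$.

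It remains to apply backward uniqueness \cite{LM}, whose proof we recall. In reversed time and a fixed parametrization, $\xi_t=\xi''+e$ with $|e|\le C(|\xi|+|\xi'|)$. As long as $\xi\neq0$, let $\Theta=\int\xi'^2/\int\xi^2$. Integration by parts produces no vertex terms, because $\xi$ and $\xi_t$ are continuous. We get
$$
\frac{d\Theta}{dt}\le\frac{-2\int(\xi''+\Theta\xi)(\xi''+\Theta\xi+e)}{\int\xi^2}+C\Theta\le C(1+\Theta),
\qquad \frac d{dt}\log\int\xi^2\ge-C(1+\Theta).
$$
So a nonzero solution cannot vanish in finite time, and $\xi_1=0$.
\end{proof}

We now regard $\Phi$ as a function on $M_\tau$, without rescaling its values. Then $D_\tau\Phi=\cL\Phi$. Put
$$
\|\Phi\|^2=\int_{M_\tau}\Phi^2\rho,\qquad \beta(\tau)=\sum_{\text{endpoints}}|x|\,\Phi^2\rho.
$$
For $g\in C^1_c(\R^2)$ supported away from the endpoints, we have
\begin{align}
\frac d{d\tau}\|\Phi\|^2&=-\int(2\Phi'^2+S^2\Phi^2)\rho+O(\beta),\label{norm}\\
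\frac d{d\tau}\int\Phi g\rho&=\int(-\Phi'g'+S\Phi\,\partial_\nu g-S^2\Phi g)\rho,\label{weak}\\
\int|x|^2\Phi^2\rho&\le4\int(\Phi^2+S^2\Phi^2+4\Phi'^2)\rho+O(\beta).\label{tail}
\end{align}
The first two relations follow from (\ref{transport}). The third is a version of Ecker's inequality \cite{Ecker}. To obtain it, multiply $(w\rho)'=(1+S\langle x,\nu\rangle-\frac12|x|^2)\rho$ by $\Phi^2$, integrate by parts, and use Young's inequality.

Let $\Sigma$ be a one-loop shrinker, and let $\Pi$ be the spectral projection of $-\cL$ onto $[0,1)$. We use the same letter for the rotations of $\Sigma$. Let $\mu_*$ be the largest eigenvalue in $[0,1)$, and fix $\mu\in(\mu_*,1)$. Given a $\delta$-chart $\iota$, let $\hat\Phi$ be $\Phi\circ\iota$ extended by zero, so that $\|\hat\Phi\|\le(1+C\sqrt\delta)\|\Phi\|$. We say that $\Phi$ is {\em $\eta$-low} in this chart if
$$
\|\Pi\hat\Phi\|\ge(1-\eta)\|\Phi\|>0.
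$$
This property is preserved by flows which stay near the rotations of $\Sigma$.

\begin{lemma}\label{lem-cone}
Let $\eta>0$ satisfy $(1-\eta)e^{-\mu_*}>e^{-\mu}$. The following holds for all $\delta$ small enough, depending only on $\Sigma$, $\mu$, and $\eta$. Suppose that $M_\tau$ is $\delta$-close to some rotation of $\Sigma$ for each $\tau\in[\tau_0,\tau_0+1]$, and that
$$
\int_{\tau_0}^{\tau_0+1}\!\!\int S^2\rho\,d\tau\le\delta,\qquad
\int_{\tau_0}^{\tau_0+1}\beta\,d\tau\le\delta\|\Phi(\tau_0)\|^2.
$$
If $\Phi(\tau_0)$ is $\eta$-low in some $\delta$-chart, then $\Phi(\tau_0+1)$ is $\eta$-low in every $\delta$-chart, and
$$
\|\Phi(\tau_0+1)\|\ge e^{-\mu}\|\Phi(\tau_0)\|.
$$
\end{lemma}

\begin{proof}
Take counterexamples $\Phi_j$ with $\delta_j\to0$, normalized by $\tau_0=0$ and $\|\Phi_j(0)\|=1$. By (\ref{weak}) with $\Phi=1$, a subsequence of the networks converges in $C^1_{\rm loc}$ to the same rotation for all $\tau\in[0,1]$. We may assume that it is $\Sigma$.

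By (\ref{norm}), $\|\Phi_j(\tau)\|\le1+o(1)$, and $\int_0^1\int(\Phi_j'^2+S^2\Phi_j^2)\rho\,d\tau$ is bounded. By the Cauchy--Schwarz inequality, the last two terms of (\ref{weak}) tend to zero in $L^1(0,1)$, and the first is bounded in $L^2(0,1)$. So, along a subsequence, $\hat\Phi_j(\tau)$ converges weakly in $L^2_\rho(\Sigma)$ for every $\tau$. The limit $\Phi_\infty$ does not depend on the charts. It is weakly continuous in time, belongs to $L^2(0,1;H^1_\rho(\Sigma))$, and satisfies (\ref{weak}) with $S=0$. The functions $g|_\Sigma$ are dense in $H^1_\rho(\Sigma)$, so
$$
\Phi_\infty(\tau)=e^{\tau\cL}\Phi_\infty(0),\qquad \|\Phi_\infty(0)\|\le1,\qquad\|\Pi\Phi_\infty(0)\|\ge1-\eta.
$$

We may assume that $\|\Phi_j(1)\|$ converges to some $L\ge\|\Phi_\infty(1)\|$. By Fatou's lemma, for almost every $\tau$ the right-hand side of (\ref{tail}) is bounded along a further subsequence. This gives local compactness and uniformly small tails, so $\|\Phi_j(\tau)\|\to\|\Phi_\infty(\tau)\|$ along it. Then (\ref{norm}) yields $L\le\|\Phi_\infty(\tau)\|$. Letting $\tau\to1$, we find $L=\|\Phi_\infty(1)\|$.

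The operator $e^{\cL}$ multiplies norms by at least $e^{-\mu_*}$ on the range of $\Pi$, and by at most $e^{-1}$ on its orthogonal complement. Hence $L>e^{-\mu}$ and $\|\Pi\Phi_\infty(1)\|>(1-\eta)L$. Since $\Pi$ has finite rank, both conclusions hold for large $j$, a contradiction.
\end{proof}

\section{Perturbation of the initial network}

For a one-loop shrinker $\Sigma$, a number $\delta>0$, and $l\in\mathbb{N}$, let $\cF(\Sigma,\delta,l)$ be the set of $\gamma\in\cN_0$ with the following properties. First, $e^{-l}<T=T_*<\infty$. Second, there is $x_0\in\Omega$ with ${\rm dist}(x_0,\partial\Omega)\ge1/l$ such that, for all $\tau\ge l$, the network $M_\tau$ is $\delta$-close to a rotation of $\Sigma$ and
\begin{equation}\label{uniform}
\Big|\int_{M_\tau}\rho-\int_\Sigma\rho\,\Big|\le\delta,\qquad\int_l^\infty\!\!\int S^2\rho\,d\tau\le\delta.
\end{equation}
The last lemma converts a fourth negative direction into a statement about the nonlinear flow.

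\begin{lemma}\label{lem-interior}
If $n(\Sigma)\ge4$, there is $\delta>0$ such that $\cF(\Sigma,\delta,l)$ has empty interior for every $l$.
\end{lemma}

\begin{proof}
Let $\varphi_0,\dots,\varphi_d$ be an orthonormal basis of the range of $\Pi$, where $\varphi_0$ is constant and $\varphi_1,\varphi_2$ are linear functions. Then $d\ge3$. Put $\varphi_{d+1}=q$. We shall choose small constants $r_0,\eta,r_1,\sigma_0,\delta$, in this order and depending only on $\Sigma$.

Suppose that $\gamma$ is an interior point of $\cF(\Sigma,\delta,l)$. Let $C_*$ be the cycle with $T_{C_*}=T$. Below, a chart means a $2\delta$-chart.

{\em Step 1: a family with expanding derivative.} Take $\tau_1\ge l$ large, and let $t_1$ be the corresponding time. Transplant $\varphi_1,\dots,\varphi_d$ to $M_{\tau_1}$ by a $\delta$-chart, and extend them by zero. These functions are bounded independently of $\tau_1$. By Lemma \ref{lem-dense}, we can choose admissible $H_1,\dots,H_d$ whose solutions at time $t_1$ approximate them as closely as we wish.

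Let $\gamma^s$, $|s|\le s_0$, be the family of Section 6. If $s_0$ is small, then $\gamma^s\in\cF(\Sigma,\delta,l)$ and $T(\gamma^s)=T$. We rescale each flow about its own point $x_0(s)$. The cycles other than $C_*$ enclose areas bounded below, so for large $\tau$ the loop in each chart is $C_*$. It lies within $O(\sqrt{T-t})$ of $x_0(s)$, uniformly in $s$. Hence $x_0(s)$ is continuous.

For a nonzero $\bar c=(c_0,c)\in\R^{1+d}$, let $\Phi=c_0\varphi_0+\Phi^s_c$. The first bound in (\ref{uniform}) controls the constant outside the chart. If $\delta$ is small, the approximation is good, and $s_0$ is small, then for all $|s|\le s_0$ the function $\Phi(\tau_1)$ is $\eta$-low in some chart, and
$$
\|\Phi(\tau_1)\|\ge\tfrac12|\bar c|,\qquad\|\Phi\|_{L^2(N^s_{t_1})}\le K|\bar c|.
$$
Here $K$ is independent of $\tau_1$.

For $t\ge t_1$, each endpoint $z$ is joined to $C_*$ by a path of length at least $1/(2l)$. The trace inequality on this path and (\ref{energy}) give $\int_{t_1}^T\Phi(z)^2dt\le K'|\bar c|^2$, again with $K'$ independent of $\tau_1$. The rescaled endpoints satisfy $|x|\ge e^{\tau/2}/l$, and $d\tau=e^\tau dt$. So, if $\tau_1$ was taken large enough,
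$$
\int_\tau^{\tau+1}\beta\le e^{-3\tau}|\bar c|^2\le\tfrac\delta4e^{-2(\tau-\tau_1)}|\bar c|^2,\qquad\tau\ge\tau_1.
$$
Lemma \ref{lem-cone}, with $2\delta$ in place of $\delta$, now applies inductively. For all $j\ge1$ and $|s|\le s_0$,
\begin{equation}\label{growth}
\Phi(\tau_1+j)\ \text{is $\eta$-low in every chart},\qquad\|\Phi(\tau_1+j)\|\ge\tfrac12e^{-\mu j}|\bar c|.
\end{equation}

{\em Step 2: functionals on networks near $\Sigma$.} By (\ref{modes}), the derivatives $\varphi_1',\dots,\varphi_{d+1}'$ are linearly independent. So there are smooth functions $g_i$, compactly supported in the open edges of $\Sigma$, such that
$$
\int_\Sigma\varphi_{i'}g_i'=\begin{cases}1,&i=i',\\0,&i\ne i',\end{cases}\qquad1\le i,i'\le d+1.
$$
Using normal coordinates, choose one-forms $\omega_i$ on $\R^2$, compactly supported away from the junctions, such that $d\omega_i=g_i\,dx_1\wedge dx_2$ for an extension of $g_i$. For a network $M$ near $\Sigma$, with the corresponding orientation of edges, put
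$$
P_i(M)=\int_M\omega_i-\int_\Sigma\omega_i.
$$
Under a variation of $M$ with normal velocity $\Phi'$, the derivative of $P_i$ is $-\int_Mg_i\Phi'=\int_M\Phi g_i'$.

For $p\in\R^3$, let $G_p$ be the time-one map of $J\nabla(p_1\varphi_1+p_2\varphi_2+p_3q)$. These maps parametrize the rigid motions near the identity, and
\begin{equation}\label{orbit}
(P_1,\dots,P_{d+1})(G_p\Sigma)=(p_1,p_2,0,\dots,0,p_3)+O(|p|^2).
\end{equation}
We take $r_0$ so small that $|p|\le2|(P_1,P_2,P_{d+1})(G_p\Sigma)|$ for $|p|\le r_0$. The loop of $\Sigma$ determines $\Sigma$ and its center. By compactness, there is $r_1>0$ with the following property: any rigid image of $\Sigma$ whose loop is within Hausdorff distance $2r_1$ of the loop of $\Sigma$ equals $G_p\Sigma$ for some $|p|\le r_0$.

{\em Step 3: the functionals along the family.} Let $\tau_2=\tau_1+j$ with $j$ large, and let $t_2$ be the corresponding time. We view all flows in the single frame
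$$
M^s=e^{\tau_2/2}\big(N^s_{t_2}-x_0(0)\big),
$$
rotated so that $M^0$ is $\delta$-close to $\Sigma$. The networks $M^s$ depend smoothly on $s$. Let $D(s)$ be the Hausdorff distance between the cycle $C_*$ of $M^s$ and the loop of $\Sigma$, and let
$$
W=\{s:\ |s|<s_0,\ D(s)<r_1\}.
$$
Each $M^s$ is a translate of the network rescaled about $x_0(s)$. For $s\in W$, it is therefore $\delta$-close, after this translation is taken into account, to $G_p\Sigma$ with some $|p|\le r_0$. Consequently,
\begin{equation}\label{near-orbit}
P_i(M^s)=P_i(G_p\Sigma)+O(\delta),\qquad D(s)\le C(|p|+\delta).
\end{equation}
From here on, all constants depend only on $\Sigma$.

Let $P(s)=(P_1,\dots,P_d)(M^s)$. In the direction $c\neq0$, the normal velocity of $M^s$ is $e^{\tau_2}\Phi'$, where $\Phi=c_0\varphi_0+\Phi^s_c$ and $c_0$ is arbitrary. Pull $\Phi$ back to $\Sigma$ by the chart and by $G_p$, and write $\Pi\hat\Phi=\sum_{i=0}^d\alpha_i\varphi_i$. We choose $c_0$ so that $\alpha_0=0$, and we set $\alpha_{d+1}=0$. By (\ref{growth}),
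$$
|\alpha|\ge(1-\eta)\|\Phi\|,\qquad
\Big|\int_{M^s}\Phi g_i'-\alpha_i\Big|\le C\big(r_0+\eta^{1/2}+\delta^{1/4}\big)\|\Phi\|,\quad 1\le i\le d+1.
$$
If $r_0$, $\eta$, and $\delta$ are small, it follows that on $W$
\begin{equation}\label{expansion}
|dP(c)|\ge\tfrac12e^{\tau_2}\|\Phi\|\ge\tfrac14e^{(1-\mu)j}|c|,\qquad|dP_{d+1}(c)|\le|dP(c)|.
\end{equation}

{\em Step 4: lifting a segment.} By (\ref{expansion}), $dP$ is invertible on $W$. Let $e_3$ be the third basis vector of $\R^d$, and solve
$$
\frac{ds}{d\sigma}=(dP)^{-1}e_3,\qquad s(0)=0.
$$
As long as the solution stays in $W$, we have $|s|\le4\sigma e^{-(1-\mu)j}$ and
$$
|P_1|+|P_2|\le C\delta,\qquad|P_3-\sigma|\le C\delta,\qquad|P_{d+1}|\le\sigma+C\delta.
$$
By (\ref{near-orbit}) and the choice of $r_0$, both $|p|$ and $D(s)$ are at most $C(\sigma+\delta)$. Let $\sigma_0$ and $\delta$ be small compared with $r_1$, and let $j$ be large. Then $|s|\le s_0/2$ and $D(s)\le r_1/2$ for $\sigma\le\sigma_0$, so the solution exists up to $\sigma_0$. There, (\ref{orbit}) and (\ref{near-orbit}) give
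$$
\sigma_0-C\delta\le P_3\le C(\sigma_0+\delta)^2+C\delta.
$$
This is impossible if $\sigma_0$ is small and $\delta$ is small compared with $\sigma_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
By Theorem \ref{thm-index}, Lemma \ref{lem-interior} applies to the fish, the rocket, the four-ray star, and the five-ray star. Let $\delta$ be the least of the four constants. By Theorem \ref{thm-CG} and Lemma \ref{lem-limit}, the set $\cE\cap\cN_0$ is contained in the countable union of the sets $\cF(\Sigma,\delta/2,l)$ over these four shrinkers and over $l\in\mathbb{N}$.

Let $U\subset\cN_0$ be an open set on which $T=T_*<\infty$. Then $T$ is continuous on $U$. By Lemma \ref{lem-local} and compactness of the set of allowed points $x_0$, the closure of $\cF(\Sigma,\delta/2,l)$ in $U$ is contained in $\cF(\Sigma,\delta,l+1)$. This closure has empty interior by Lemma \ref{lem-interior}. Hence $\cE\cap U$ is meagre.

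If $\cE$ had an interior point, it would contain a nonempty open set $U\subset\cN_0$. By Lemma \ref{lem-limit}, $T=T_*<\infty$ on $U$. Then $U$ would be meagre, contrary to Baire's theorem. This proves that $\cN\setminus\cE$ is dense.

For the second assertion, let $\mathcal{G}_l$ be the set of $\gamma\in\cN_0$ such that $T=T_*<\infty$ and
$$
\cK(t)\le l\big(1+\Lambda(T_*-t)\big),\qquad0\le t<T.
$$
This set is closed in $\cN_0$. Indeed, the flow of a limit network obeys the same bound for as long as it exists, so by Lemma \ref{lem-local} it cannot stop before $T_*$. The boundary of $\mathcal{G}_l$ is therefore nowhere dense, and we have shown that $\cE$ is meagre in its interior. The exceptional networks with $\cK=O(\Lambda(T-t))$ lie in the union of the sets $\cE\cap\mathcal{G}_l$ and of the nowhere dense set $\cN\setminus\cN_0$. So they form a meagre set.
\end{proof}

\end{document}
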